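# Exchanging one unit between two samples: a short proof of the limit theorem for finite-population quantile processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dey and Chaudhuri proved that the quantile processes of the sample, ratio, difference and regression estimators have Gaussian limits under high entropy sampling designs. We give a short proof that uses no earlier result from sampling theory. It rests on one symmetry: exchanging a pair of units between two independent rejective samples does not change their joint probability. The resulting identity gives tightness, asymptotic normality and the variance formula. An appendix derives the two companion theorems, for Rao–Hartley–Cochran and stratified cluster sampling.

## 1. The theorem and its history

### Statement

We consider a sequence of populations with $N\to\infty$ and suppress its index. The population consists of i.i.d. pairs $(Y_i,X_i)(\omega)$, $1\le i\le N$, with $X_i>0$. The marginal distribution functions are $F_y,F_x$ and the quantile functions are $Q_y,Q_x$. Throughout, $F^{-1}(p)=\inf\{t:F(t)\ge p\}$.

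A *design* is a probability $P$ on the $n$-element subsets $s$ of $\{1,\dots,N\}$, where $n<N$. It may depend on $\omega$ in any measurable way. Put $\xi_i=1\{i\in s\}$ and $\pi_i=P(i\in s)$. We write $E_P$ for expectation over $s$ with $\omega$ fixed. The symbols $\mathbb P,\mathbb E,o_{\mathbb P},O_{\mathbb P}$ refer to the joint law of population and sample. A design $R$ is *rejective* if, for some $\theta_i\in[0,1]$,
$$R(s)\propto\prod_{i\in s}\theta_i\prod_{i\notin s}(1-\theta_i),\qquad |s|=n. \tag{1}$$

Let $w_i=\xi_i/\pi_i$. Let $Q_{y,N}$ be the inverse of $N^{-1}\sum_i1\{Y_i\le t\}$, and let $\hat Q_y$ be the inverse of $\sum_iw_i1\{Y_i\le t\}/\sum_iw_i$. Define $Q_{x,N}$ and $\hat Q_x$ likewise. The four estimators of $Q_{y,N}$ have the form
$$G=\hat Q_y+\hat b\,(Q_{x,N}-\hat Q_x).$$

| Estimator | $\hat b$ | $b$ |
|---|---|---|
| sample quantile | $0$ | $0$ |
| ratio | $\hat Q_y/\hat Q_x$ | $Q_y/Q_x$ |
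| difference | $\sum w_iY_i/\sum w_iX_i$ | $\mathbb EY_1/\mathbb EX_1$ |
| regression | $\sum w_iX_iY_i/\sum w_iX_i^2$ | $\mathbb EX_1Y_1/\mathbb EX_1^2$ |

Let $I^y(p)\in\mathbb R^N$ have coordinates $1\{Y_i\le Q_y(p)\}$, and define $I^x(p)$ likewise. For $u,v\in\mathbb R^N$, with coordinate averages $\bar u,\bar v$, define the bilinear form
$$\Gamma_N(u,v)=\frac n{N^2}\sum_i(u_i-\bar u-T_u\pi_i)(v_i-\bar v-T_v\pi_i)(\pi_i^{-1}-1),\qquad T_u=\frac{\sum_i(u_i-\bar u)(1-\pi_i)}{\sum_i\pi_i(1-\pi_i)}.$$

The assumptions are as follows.

* **(A1)** $n/N\to\lambda\in(0,1)$.
* **(A2)** $F_y$ and $F_x$ are continuous. Each has a positive continuous derivative, $f_y$ or $f_x$, on the open interval where it lies strictly between $0$ and $1$.
* **(A3)** $Y_1$, $X_1Y_1$ and $X_1^2$ are integrable.
* **(A4)** Almost surely $K_1\le N\pi_i/n\le K_2$ for all $i$, with constants $K_1,K_2>0$. For distinct $p_1,\dots,p_k\in(0,1)$, the $\Gamma_N$-Gram matrix of the $2k$ vectors $I^y(p_j),I^x(p_j)$ converges in probability to a nonrandom positive definite matrix $\Gamma$.
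* **(A5)** (High entropy.) $D(P\|R)=\sum_sP(s)\log\frac{P(s)}{R(s)}\to0$ in probability, for some rejective designs $R$.

By (A2), $Q_y'=1/(f_y\circ Q_y)$ and $Q_x'=1/(f_x\circ Q_x)$ are positive and continuous on $(0,1)$. Put
$$\zeta(p)=Q_y'(p)\,I^y(p)-b(p)\,Q_x'(p)\,I^x(p)\in\mathbb R^N .$$

**Theorem.** *Assume (A1)–(A5) and fix $0<\alpha<\beta<1$. For each of the four estimators, $\sqrt n\,(G-Q_{y,N})$ converges weakly in $D[\alpha,\beta]$, with respect to the sup norm, to a centred Gaussian process with continuous paths and positive definite covariance kernel*
$$K(p,q)=\lim\mathbb E\,\Gamma_N(\zeta(p),\zeta(q)).$$

Here $D[\alpha,\beta]$ is the space of left-continuous functions with right limits, with the ball $\sigma$-field. This is the main theorem of Dey and Chaudhuri [10, Theorem 3.1]. They assume slightly more: second moments in (A3), and almost sure convergence in (A4) and (A5).

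### Earlier proofs

Hájek [11] proved the central limit theorem for rejective sampling by approximating it with Poisson sampling. Berger [1] extended it to high entropy designs. Conti and Marella [9] treated the sample quantile process under such designs.

The proof in [10] has four stages.

1. It replaces $P$ by a rejective design with the same inclusion probabilities, using results in [1].
2. It imports the central limit theorem for that design.
3. It proves tightness by expanding fourth moments term by term. This uses correlation bounds up to order four from Boistard, Lopuhaä and Ruiz-Gazen [6, 7], which rest on Edgeworth expansions.
4. It proves joint convergence of the sampling and population processes and applies the functional delta method.

The shortest route I know in the literature replaces stage 3 by exponential inequalities and chaining, as in Bertail, Chautru and Clémençon [2] and Pasquazzi [13]. Such inequalities follow from negative association [3]. That route still needs Hájek's theory and the transfer to high entropy designs.

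Han and Wellner [12] proposed a general tightness theorem. Popov [14] gave a counterexample and repaired it under a sub-Gaussian hypothesis, using the Bednorz–Latała theorem. In both versions finite-dimensional convergence is an assumption.

### What is new

The contribution is the proof. Identity (2) below and its elementary consequences replace stages 1–3, including the results those stages import. We need no Poisson approximation, joint inclusion probabilities, negative association, or existence theorem for rejective designs with prescribed marginals. The joint limit theorem of stage 4 is also unnecessary, because the population fluctuation cancels.

I have not found (2) in the literature, but the ways of using it are standard. It is an exchangeable-pair identity in the sense of Stein [15]. The two differential inequalities follow Chatterjee [8] and Tikhomirov [16]. The entropy step is the duality used by Bobkov and Götze [5], and the inversion step is Vervaat's [18]. All of these steps are proved below.

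### Textbook facts used

Call a sequence of random functions $S$ on a compact interval *C-tight* if $\sup|S|=O_{\mathbb P}(1)$ and, for every $\varepsilon>0$,
$$\lim_{\eta\downarrow0}\limsup\ \mathbb P\Big(\sup_{|t-t'|\le\eta}|S(t)-S(t')|>\varepsilon\Big)=0 .$$
This property is preserved by sums, by multiplication by a fixed continuous function, and by uniformly $o_{\mathbb P}(1)$ perturbations.

* **(T1)** Pinsker's inequality: $\sum_s|P(s)-R(s)|\le\sqrt{2D(P\|R)}$.
* **(T2)** Kolmogorov's criterion: continuous processes on $[0,1]$ with $S(0)=0$ and $\mathbb E|S(t)-S(t')|^4\le C(t-t')^2$ are C-tight [4, Theorem 12.3].
* **(T3)** The empirical process of i.i.d. uniform variables is C-tight (Donsker's theorem).
* **(T4)** A C-tight sequence whose finite-dimensional laws converge has a weak limit in the sup norm, and the limit has continuous paths [17, Section 1.5].

We write $|a|$ and $\langle a,a'\rangle$ for the Euclidean norm and inner product. Constants $C$ are nonrandom and independent of $N$, and $C_L$ depends only on $L$.

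## 2. The exchange identity

In this section the population is fixed. For $a\in\mathbb R^N$ and $\rho\in[0,1]^N$, put
$$\sigma^2_\rho(a)=\min_{c\in\mathbb R}\sum_i\rho_i(1-\rho_i)(a_i-c)^2 .$$
The minimum is attained at a weighted mean $c$ of the $a_i$, which satisfies $\sum_i\rho_i(1-\rho_i)(a_i-c)=0$.

**Lemma 1.** *Let $R$ be rejective with inclusion probabilities $\rho$, and let $Z=\langle a,\xi-\rho\rangle$.*

*(a) $E_RZ^2\le|a|^2$, $\ E_Re^Z\le e^{|a|^2/2}$ and $E_RZ^4\le16|a|^4$.*

*(b) If $\max_i|a_i|\le L/\sqrt N$, then $\big|E_Re^{\mathrm iZ}-e^{-\sigma_\rho^2(a)/2}\big|\le C_L/\sqrt N$.*

**Proof.** Draw $s,s'$ independently from $R$, and use primes for quantities computed from $s'$. Put
$$A=s\setminus s',\qquad B=s'\setminus s,\qquad m=|A|=|B|,\qquad \delta_{jk}=a_j-a_k .$$
Sums over $j,k$ run over $A\times B$. Expressions containing $1/m$ are read as $0$ when $m=0$. We have $Z-Z'=\frac1m\sum_{j,k}\delta_{jk}$, and $Z'$ is centred and independent of $Z$. Hence, for any function $f$,
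$$E[Zf(Z)]=E\,\frac1m\sum_{j,k}\delta_{jk}f(Z).$$

Now exchange $j$ and $k$ between the samples:
$$(s,s',j,k)\longmapsto(s-j+k,\ s'-k+j,\ k,\ j).$$
This is an involution on the quadruples with $j\in A$ and $k\in B$. It preserves $m$ and $\xi+\xi'$, so by (1) it preserves the weight $R(s)R(s')/m$. It sends $(Z,\delta_{jk})$ to $(Z-\delta_{jk},-\delta_{jk})$. Averaging the last expectation with its image gives
$$\boxed{\,E[Zf(Z)]=E\,\frac1{2m}\sum_{j,k}\delta_{jk}\big(f(Z)-f(Z-\delta_{jk})\big).\,} \tag{2}$$
Put $V=\frac1{2m}\sum_{j,k}\delta_{jk}^2$. Since $\delta_{jk}^2\le2a_j^2+2a_k^2$ and $A\cap B=\emptyset$, we have $V\le|a|^2$.

*(a)* Taking $f(z)=z$ gives $EZ^2=EV\le|a|^2$.

Next let $\psi(t)=Ee^{tZ}$ for $t\ge0$. Take $f(z)=e^{tz}$ in (2) and use $(x-y)(e^x-e^y)\le\frac12(x-y)^2(e^x+e^y)$. This gives
$$\psi'(t)\le t\,E\,\frac1{2m}\sum_{j,k}\delta_{jk}^2\,\frac{e^{tZ}+e^{t(Z-\delta_{jk})}}2=t\,E[Ve^{tZ}]\le t|a|^2\psi(t),$$
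where the equality uses the involution again. So $\psi(1)\le e^{|a|^2/2}$.

For $|a|=1$, applying this to $\pm a$ gives $EZ^4\le24(E\cosh Z-1)\le24(\sqrt e-1)<16$. The general case follows by scaling.

*(b)* The sample size is fixed, so subtracting a constant from all the $a_i$ does not change $Z$. We may therefore assume that
$$\sum_i\rho_i(1-\rho_i)a_i=0,\qquad \sigma^2:=\sigma_\rho^2(a)=\sum_i\rho_i(1-\rho_i)a_i^2,\qquad |a_i|\le\kappa:=2L/\sqrt N .$$

We first show that $V$ is close to $\sigma^2$. For any $u\in\mathbb R^N$,
$$\sum_{i\in A}u_i-\sum_i\rho_i(1-\rho_i)u_i=\sum_iu_i(1-\xi_i')(\xi_i-\rho_i)-\sum_iu_i\rho_i(\xi_i'-\rho_i).$$
By the variance bound in (a), applied given $s'$ to the first sum on the right, this has $L^1$ norm at most $2|u|$. The same holds with $B$ in place of $A$. Now
$$V=\frac12\sum_{j\in A}a_j^2+\frac12\sum_{k\in B}a_k^2-\Big(\sum_{j\in A}a_j\Big)\Big(\frac1m\sum_{k\in B}a_k\Big),$$
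and the last factor has modulus at most $\kappa$. Taking $u_i=a_i^2$ and then $u_i=a_i$, we obtain $E|V-\sigma^2|\le4\kappa^2\sqrt N$.

Let $\varphi(t)=Ee^{\mathrm itZ}$ for $0\le t\le1$, and take $f(z)=e^{\mathrm itz}$. By Taylor's formula, the right side of (2) differs from $E[Vf'(Z)]$ by at most
$$E\,\frac1{4m}\sum_{j,k}|\delta_{jk}|^3\le\kappa\,EV\le\kappa^3N .$$
Since $\varphi'(t)=\mathrm iE[Zf(Z)]$, it follows that
$$|\varphi'(t)+t\sigma^2\varphi(t)|\le4\kappa^2\sqrt N+\kappa^3N=C_L/\sqrt N .$$
The derivative of $e^{\sigma^2(t^2-1)/2}\varphi(t)$ obeys the same bound on $[0,1]$. Integrating it proves (b). ∎

The same estimates now pass to any design close to $R$.

**Lemma 2.** *Let $P$ have inclusion probabilities $\pi$, let $R$ be rejective, and suppose $D=D(P\|R)\le1$.*

*(a) The set $\mathcal E=\{s:P(s)\le2R(s)\}$ satisfies $P(\mathcal E^c)\le\sqrt{2D}$, and $E_P[\langle a,\xi-\pi\rangle^41_{\mathcal E}]\le320|a|^4$ for all $a$.*

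*(b) If $\max_i|a_i|\le L/\sqrt N$, then*
$$\big|E_Pe^{\mathrm i\langle a,\xi-\pi\rangle}-e^{-\sigma_\pi^2(a)/2}\big|\le C_L\big(N^{-1/2}+\sqrt D\big).$$

**Proof.** Let $\rho$ and $Z$ be as in Lemma 1. By Jensen's inequality and Lemma 1(a),
$$\langle a,\pi-\rho\rangle-D=E_P\log\frac{e^ZR(s)}{P(s)}\le\log E_Re^Z\le\frac{|a|^2}2 .$$
Choosing $a=\pi-\rho$ gives
$$|\pi-\rho|^2\le2D. \tag{3}$$

*(a)* Outside $\mathcal E$ we have $P\le2(P-R)$. Hence $P(\mathcal E^c)\le\sum|P-R|\le\sqrt{2D}$ by (T1). By Lemma 1(a) and (3),
$$E_P[\langle a,\xi-\pi\rangle^41_{\mathcal E}]\le2E_R\big(Z+\langle a,\rho-\pi\rangle\big)^4\le16\,(16+4)|a|^4 .$$

*(b)* Start from Lemma 1(b). Replacing $E_R$ by $E_P$ costs at most $\sqrt{2D}$, by (T1). Replacing $\xi-\rho$ by $\xi-\pi$ costs at most $|a||\pi-\rho|\le L\sqrt{2D}$. Finally, $x(1-x)$ is $1$-Lipschitz on $[0,1]$, and both minimizers $c$ lie in $[-L/\sqrt N,L/\sqrt N]$. Therefore
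$$|\sigma_\pi^2(a)-\sigma_\rho^2(a)|\le\frac{4L^2}N\sum_i|\pi_i-\rho_i|\le4L^2\sqrt{2D}. \qquad ∎$$

## 3. Linearizing the quantiles

In this section $w$ may be any random vector of nonnegative weights with positive sum. Put
$$\Lambda(u)=\frac{\sqrt n}N\sum_i(w_i-1)(u_i-\bar u).$$

**Lemma 3.** *Assume (A1)–(A3). Suppose there are events $\mathcal E$ with $\mathbb P(\mathcal E)\to1$ such that, almost surely,*
$$\mathbb E\big[\langle a,w-1\rangle^41_{\mathcal E}\mid\omega\big]\le C|a|^4\qquad\text{for all }a\in\mathbb R^N. \tag{4}$$
*Then $\sqrt n\,(G-Q_{y,N})$ is C-tight on $[\alpha,\beta]$, and uniformly on that interval*
$$\sqrt n\,\big(G(p)-Q_{y,N}(p)\big)=-\Lambda(\zeta(p))+o_{\mathbb P}(1). \tag{5}$$

**Proof.** All remainders below are uniform in $t\in[0,1]$ or $p\in[\alpha,\beta]$. The variables $U_i=F_y(Y_i)$ are i.i.d. uniform. Almost surely they are distinct and $Y_i=Q_y(U_i)$. Put
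$$H(t)=\frac1N\sum_i1\{U_i\le t\},\qquad\hat H(t)=\frac1{N\bar w}\sum_iw_i1\{U_i\le t\}.$$
Then $Q_{y,N}=Q_y\circ H^{-1}$ and $\hat Q_y=Q_y\circ\hat H^{-1}$.

*Step 1: tightness.* Let $S(k/N)$ be $N^{-1/2}$ times the sum of $w_i-1$ over the $k$ units with the smallest $U_i$, and interpolate linearly. For $t'<t$ we have $S(t)-S(t')=\langle a,w-1\rangle$, where $a$ is determined by the population and
$$0\le a_i\le N^{-1/2},\qquad\sum_ia_i=\sqrt N\,(t-t').$$
Thus $|a|^2\le t-t'$. By (4) and (T2), $1_{\mathcal E}S$ is C-tight, and hence so is $S$. In particular $\bar w=1+S(1)/\sqrt N\to1$ in probability.

Let $L(t)=\Lambda\big((1\{U_i\le t\})_i\big)$, so that $L(p)=\Lambda(I^y(p))$. Directly from the definitions,
$$L(t)=\sqrt{n/N}\,\big[S(H(t))-H(t)S(1)\big]=\bar w\,\sqrt n\,\big(\hat H(t)-H(t)\big).$$
Since $H(t)=t+o_{\mathbb P}(1)$, the first equality shows that $L$ is C-tight. The second then gives
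$$\sqrt n\,(\hat H-H)=L+o_{\mathbb P}(1). \tag{6}$$

*Step 2: inversion.* Let $F$ be either $H$ or $\hat H$. The process $\Delta(t)=\sqrt n\,(F(t)-t)$ is C-tight by (T3) and (6). For $\tau=F^{-1}(p)$ we have $F(\tau-)\le p\le F(\tau)$, that is,
$$\Delta(\tau-)\le\sqrt n\,(p-\tau)\le\Delta(\tau).$$
So $\tau-p=O_{\mathbb P}(n^{-1/2})$. By C-tightness, both outer terms therefore equal $\Delta(p)+o_{\mathbb P}(1)$. The function $Q_y'$ is uniformly continuous near $[\alpha,\beta]$, so the mean value theorem gives
$$\sqrt n\,\big(Q_y(F^{-1}(p))-Q_y(p)\big)=-Q_y'(p)\Delta(p)+o_{\mathbb P}(1).$$
In particular $\hat Q_y=Q_y+o_{\mathbb P}(1)$. Subtract the case $F=H$ from the case $F=\hat H$. The population fluctuation cancels, and (6) leaves
$$\sqrt n\,\big(\hat Q_y(p)-Q_{y,N}(p)\big)=-Q_y'(p)\,\Lambda(I^y(p))+o_{\mathbb P}(1). \tag{7}$$
This process is C-tight. The same statements hold for $x$.

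*Step 3: the coefficient.* We claim that $\hat b=b+o_{\mathbb P}(1)$. For the ratio estimator this follows from Step 2 and $Q_x(\alpha)>0$.

For the others, let $W_i$ be one of $X_i,Y_i,X_iY_i,X_i^2$, and put $a_i=W_i/N$. By integrability,
$$|a|^2\le\frac{\max_i|W_i|}N\cdot\frac{\sum_i|W_i|}N=o_{\mathbb P}(1).$$
Then (4) and Markov's inequality give $N^{-1}\sum_iw_iW_i=\bar W+o_{\mathbb P}(1)=\mathbb EW_1+o_{\mathbb P}(1)$. This proves the claim.

Finally, $G-Q_{y,N}=(\hat Q_y-Q_{y,N})-\hat b\,(\hat Q_x-Q_{x,N})$. The lemma follows from (7) for $y$ and for $x$. ∎

## 4. Proof of the theorem

By (A1) and (A4), the $\pi_i$ are bounded below by a positive constant. Also $\langle a,w-1\rangle=\sum_i(a_i/\pi_i)(\xi_i-\pi_i)$. So Lemma 2(a) and (A5) give (4), with $\mathcal E=\{D\le1,\ P(s)\le2R(s)\}$. By Lemma 3 and (T4), it remains to find the finite-dimensional limits of $\Lambda(\zeta(p))$.

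Take distinct $p_1,\dots,p_k\in[\alpha,\beta]$ and reals $c_1,\dots,c_k$, and put $u=\sum_jc_j\zeta(p_j)$. The coordinates of $u$ are bounded by a constant, and
$$\sum_jc_j\Lambda(\zeta(p_j))=\Lambda(u)=\langle a,\xi-\pi\rangle,\qquad a_i=\frac{\sqrt n\,(u_i-\bar u)}{N\pi_i}=O(N^{-1/2}).$$
The minimizer in $\sigma_\pi^2(a)$ is $\sqrt n\,T_u/N$. Substituting it gives $\sigma_\pi^2(a)=\Gamma_N(u,u)$. By (A4) and bilinearity, this converges in probability to $g\Gamma g^{\mathsf T}$, where the row vector $g$ has entries $c_jQ_y'(p_j)$ and $-c_jb(p_j)Q_x'(p_j)$. Lemma 2(b) and bounded convergence now give
$$\mathbb E\,e^{\mathrm i\Lambda(u)}\to\exp\big(-\tfrac12\,g\Gamma g^{\mathsf T}\big).$$
Since $g$ is linear in $(c_j)$, the finite-dimensional limits are centred Gaussian.

The variables $\Gamma_N(u,u)\le|a|^2$ are uniformly bounded, so $\mathbb E\,\Gamma_N(u,u)\to g\Gamma g^{\mathsf T}$. By polarization, the limit defining $K$ exists and is the covariance kernel. If some $c_j\ne0$, then $g\ne0$ and $g\Gamma g^{\mathsf T}>0$. Hence $K$ is positive definite. ∎

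## Appendix. The two companion theorems

This appendix is not needed for the theorem above. It derives Theorems 3.2 and 4.1 of [10] from Lemmas 1 and 3. In each case we check (4) and find the limit of $\Lambda(u)$ for $u=\sum_jc_j\zeta(p_j)$.

We use two standard facts about conditionally independent centred terms $\eta_r$.

* **(I1)** If $|\eta_r|\le t_r$, then $E(\sum\eta_r)^4\le3(\sum t_r^2)^2$.
* **(I2)** If the terms are uniformly $O(N^{-1/2})$ and their total conditional variance tends in probability to a constant $\sigma^2$, then their sum converges in law to $N(0,\sigma^2)$ (Lindeberg).

### A.1. Rao–Hartley–Cochran sampling

The population is split uniformly at random into $n$ groups of prescribed sizes $N_r\in\{\ell,\ell+1\}$, where $\ell=\lfloor N/n\rfloor$. One unit is drawn independently from each group, with probability proportional to $X_i$. A drawn unit has $w_i=(\text{total of }X\text{ in its group})/X_i$, and the other units have $w_i=0$.

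Two given units share a group with probability $\gamma=\sum_rN_r(N_r-1)/(N(N-1))$. We have $\sum_rN_r(N_r-1)=n\chi(N/n)$, where $\chi$ interpolates $\ell(\ell-1)$ linearly between integers. So under (A1), $n\gamma\to c:=\lambda^2\chi(1/\lambda)$.

**Claim.** *Assume (A1)–(A3), $\mathbb EX_1^{-1}<\infty$, and $\max_iX_i/\min_iX_i\le C$ almost surely. Then the weak convergence in the theorem holds, with*
$$K(p,q)=c\,\mathbb EX_1\cdot\mathbb E\big[(\zeta_1(p)-\mathbb E\zeta_1(p))(\zeta_1(q)-\mathbb E\zeta_1(q))/X_1\big].$$

**Proof.** Condition on the population and the grouping. Then $\langle a,w-1\rangle$ is a sum of independent centred terms, one for each group. Group sizes and weights are bounded, so the square of each term is at most $C\sum_{i\in\text{group}}a_i^2$. Thus (I1) gives (4).

Take $a_i=\sqrt n\,(u_i-\bar u)/N$, and let $J_{ij}$ indicate that $i$ and $j$ share a group. By Lagrange's identity, the conditional variance of $\Lambda(u)$ is
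$$v=\sum_{i<j}J_{ij}\,X_iX_j\Big(\frac{a_i}{X_i}-\frac{a_j}{X_j}\Big)^2 .$$
Since $\sum_i a_i=0$, the law of large numbers gives
$$\mathbb E[v\mid\omega]=n\gamma\,\bar X\,\frac1N\sum_i\frac{(u_i-\bar u)^2}{X_i}\to\sum_{j,l}c_jc_lK(p_j,p_l).$$

The coefficients of the $J_{ij}$ in $v$ are nonnegative and $O(1/N)$. The expectation $\mathbb EJ_{ij}J_{kl}$ is $O(N^{-1})$ for equal pairs and $O(N^{-2})$ for pairs sharing one unit. For disjoint pairs it is at most
$$\frac{\big(\sum_rN_r(N_r-1)\big)^2}{N(N-1)(N-2)(N-3)}=\gamma^2+O(N^{-3}).$$
Hence $\operatorname{Var}(v\mid\omega)=O(1/N)$, and (I2) applies. ∎

### A.2. Stratified cluster sampling

Stratum $h$ has $M_h$ clusters, of sizes $N_{hj}$, and $N_h$ units in all. We draw $m_h$ of its clusters, and then $r_h$ units from each drawn cluster. All draws are independent simple random samples without replacement, independent of the population values. Put $n_h=m_hr_h$ and $e_{hj}=N_{hj}-N_h/M_h$. A sampled unit has weight $M_hN_{hj}/n_h$.

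The pairs $(Y_i,X_i)$ are independent, and identically distributed within each stratum. Now $F_y,F_x$ denote the mixtures of the stratum laws with weights $N_h/N$, so they vary along the sequence. Assume (A1) and the following.

* **(S1)** $N_{hj}$ and $M_h/m_h$ are uniformly bounded, and $\sum_{h,j}e_{hj}^2=o(N)$.
* **(S2)** The mixtures satisfy (A2). Their quantile functions and the derivatives of these converge locally uniformly on $(0,1)$ to those of laws satisfying (A2), the limit law of $X$ being supported in $(0,\infty)$.
* **(S3)** For $W_i=X_i,Y_i,X_iY_i,X_i^2$, the average $\bar W$ converges in probability to a constant, and $\sum_iW_i^2=O_{\mathbb P}(N)$. The limit of $\bar X$ is positive. These limits replace the expectations in $b$.
* **(S4)** The matrix $\frac n{N^2}\sum_h\frac{N_h(N_h-n_h)}{n_h}\Gamma_h$ converges. Here $\Gamma_h$ is the covariance matrix in stratum $h$ of the indicators $I_i^y(p_j),I_i^x(p_j)$, for any given $p_1,\dots,p_k$.

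Both sets of hypotheses in [10, Theorem 4.1] imply these conditions.

* With a fixed number of strata, their Assumption 6 gives $\max_jN_{hj}\le Cr_h\le C(M_h^{-1}\sum_jN_{hj}^4)^{1/4}=O(1)$, and it contains the rest of (S1). Conditions (S2)–(S4) follow from their Assumptions 7 and 8, because the stratum laws are fixed and $N_h/N$ and $n_h/n$ have positive limits.
* With a growing number of strata, their Assumption 9 gives (S1), Assumptions 8 and 11 give (S2), and Assumption 10 gives (S3) and (S4).

**Claim.** *Under (A1) and (S1)–(S4), the weak convergence in the theorem holds, with*
$$K(p,q)=\lim\frac n{N^2}\sum_h\frac{N_h(N_h-n_h)}{n_h}\operatorname{Cov}_h\big(\zeta_i(p),\zeta_i(q)\big).$$

**Proof.** *Lemma 3 remains valid.* Condition (S2) supplies the uniform smoothness used in Steps 2 and 3, and (S3) supplies the limits used in Step 3. Only (T3) needs a replacement.

The $U_i$ are independent and their average law is uniform. For $t'<t$ on the grid $\{k/N\}$, the count $N(H(t)-H(t'))$ is a sum of independent indicators with mean $\mu=N(t-t')\ge1$. Its fourth central moment is at most $\mu+3\mu^2\le4\mu^2$. The polygonal interpolation of $\sqrt N(H(t)-t)$ therefore satisfies (T2): split a general increment into a grid increment and at most two increments within cells. By monotonicity of $H$, the interpolation error is at most $N^{-1/2}$ plus the largest absolute increment over one cell. This is $o_{\mathbb P}(1)$.

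*Condition (4).* Let $w_i^\circ=M_h/m_h$ if the cluster of $i$ is drawn, and $w_i^\circ=0$ otherwise. Given the first stage, (I1) applied over clusters bounds the fourth moment of $\langle a,w-w^\circ\rangle$ by $C|a|^4$.

Simple random sampling is rejective. Applying Lemma 1(a) to the clusters of each stratum and multiplying gives $Ee^{\langle a,w^\circ-1\rangle}\le e^{C|a|^2}$. As in Lemma 1, this bounds the fourth moment of $\langle a,w^\circ-1\rangle$ by $C|a|^4$.

*Normality.* The stratum sums
$$\sum_{i\in h}(w_i-1)=\frac{M_h}{m_h}\sum_{j\text{ drawn}}e_{hj}$$
are independent and centred. Their total variance is $o(N)$, by Lemma 1(a) and (S1). Since $\bar u$ is bounded, and $\mathbb Eu_i$ is bounded and constant on strata,
$$\Lambda(u)=\frac{\sqrt n}N\sum_i(w_i-1)(u_i-\mathbb Eu_i)+o_{\mathbb P}(1).$$
Given the sample, these terms are independent, centred and $O(N^{-1/2})$. Each sampled unit has weight $N_h/n_h+O(|e_{hj}|)$, so
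$$\sum_{i\in h}(w_i-1)^2=\frac{N_h(N_h-n_h)}{n_h}+O\Big(\sum_j|e_{hj}|\Big).$$
The errors sum to $o(N)$ by the Cauchy–Schwarz inequality. Now (S4) and (I2) finish the proof. ∎

**Remark.** If the limit in (S4) is positive definite, as [10, Theorem 4.1(ii)] assumes, then so is $K$, by the argument of Section 4. In [10, Theorems 3.2 and 4.1(i)], "positive definite" can only be meant in the nonnegative sense. To see this, let $X$ be uniform on $(1,2)$ and $Y=g(X)$, where $g$ is smooth and not affine on $[1,2]$, $g'>0$, and $g$ is the identity on $[Q_x(\alpha),Q_x(\beta)]$. This law satisfies the hypotheses of those theorems, yet $\zeta\equiv0$ on $[\alpha,\beta]$ for the ratio estimator.
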